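\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}

\begin{document}
\title[Meridional rank and bridge number]{Meridional rank and bridge number for arborescent and non-hyperbolic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that meridional rank and bridge number agree for every link with an alternating arborescent diagram, and for the boundary of every tree-like plumbing of bands that each carry at least one full twist. Neither the rank nor the shape of the tree is restricted, and the common value is given by an explicit formula. We also prove that every non-hyperbolic link of meridional rank $3$ is a $3$-bridge link.
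\end{abstract}

\maketitle

\section{Introduction}

A \emph{trivial tangle} is a $3$-ball with finitely many properly embedded arcs that can be pushed simultaneously into the boundary. The \emph{bridge number} $b(L)$ of a link $L\subset S^3$ is the least $n$ such that a sphere cuts $(S^3,L)$ into two trivial tangles of $n$ arcs each. Equivalently, it is the least number of maxima of a height function on $L$. A \emph{meridian} is an element of the link group conjugate to a meridian curve of some component, and the \emph{meridional rank} $w(L)$ is the least number of meridians that generate the group. One always has $w(L)\le b(L)$. The following question is due to Cappell and Shaneson \cite[Problem 1.11]{Kir}.

\begin{question}\label{q-CS}
Is $w(L)=b(L)$ for every link $L$?
\end{question}

The answer is positive when $w(L)\le 2$ \cite{BZim}, for Montesinos links \cite{BZie} and for torus links \cite{RZ}. Boileau, Jang and Weidmann \cite{BJW} proved it when $w(L)=3$ and the $2$-fold branched cover of $L$ is a graph manifold. In higher rank it is known for knots whose exterior is a graph manifold \cite{BDJW}, for twisted links \cite{BBK} and for iterated untwisted Whitehead doubles of $2$-bridge knots \cite{GGLW}; see the last paper for further references.

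The hyperbolic links to which \cite{BJW} applies are arborescent. An arborescent link $L(\Gamma)$ bounds a plumbing of bands along a tree $\Gamma$, where the band of a vertex $v$ has $a_v\in\Z$ half twists. Beyond Montesinos links, Question~\ref{q-CS} has been answered in all ranks for two kinds of trees. Baader, Blair and Kjuchukova \cite{BBK} treat trees with nonzero even weights in which any two branching vertices are at even distance. With Misev \cite{BBKM}, they treat trees with no weight $0,\pm1$ in which every branching vertex carries at least three unbranched paths ending in leaves.

We call the weighted tree $\Gamma$ \emph{admissible} if there are signs $\eps_v=\pm1$ such that
\begin{itemize}
\item $\eps_va_v\ge0$ for every vertex $v$, and
\item $|a_u|\ge2$ and $|a_v|\ge 2$ for every edge $uv$ with $\eps_u=\eps_v$.
\end{itemize}
This puts no condition on the shape of $\Gamma$. In Section~\ref{sec-arb} we define an integer $N(\Gamma)$ by a truncated continued fraction. Our main result is the following.

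\begin{theorem}\label{thm-main}
If $\Gamma$ is admissible, then $w(L(\Gamma))=b(L(\Gamma))=N(\Gamma)$.
\end{theorem}

The two extreme cases of admissibility give the next two corollaries.

\begin{corollary}\label{cor-alt}
If $L$ has an alternating arborescent diagram, then $w(L)=b(L)$.
\end{corollary}

Let $f(\Gamma)$ be the least number of edges whose removal turns $\Gamma$ into a union of paths. By \cite[Theorem 1 and Proposition 2]{BBKM} we have $b(L(\Gamma))\le f(\Gamma)+2$ for all weights.

\begin{corollary}\label{cor-twist}
Let $\Gamma$ be any weighted tree with no weight $0,\pm1$. Then $w(L(\Gamma))=b(L(\Gamma))=f(\Gamma)+2$.
\end{corollary}

This contains both results on trees quoted above, and it covers every plumbing of Hopf bands along a tree. For the links of Corollary~\ref{cor-alt} the bound $f(\Gamma)+2$ need not be attained, so a better upper bound is part of the proof.

In rank $3$ we can also leave the class of graph manifolds.

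\begin{theorem}\label{thm-three}
Let $L$ be a link whose complement is not hyperbolic. If $w(L)=3$, then $b(L)=3$.
\end{theorem}

For knots this follows from \cite[Corollary 1.7]{BJW} and \cite{RZ}, because no prime satellite knot has meridional rank $3$. For links, essential tori do occur, and the pieces they bound may be hyperbolic. Together with \cite[Theorem 1.2]{BJW} we obtain:

\begin{corollary}\label{cor-three}
If $w(L)=3<b(L)$, then $L$ is hyperbolic and its $2$-fold branched cover is not a graph manifold.
\end{corollary}

As in \cite{BJW}, write $L\ge L'$ if there is a proper degree-one map between the exteriors which is a meridian-preserving homeomorphism on the boundary. It is asked there whether this forces $b(L)\ge b(L')$.

\begin{proposition}\label{prop-degree}
Let $L\ge L'$. If $L'=L(\Gamma)$ with $\Gamma$ admissible, or if $L'$ is non-hyperbolic with $b(L')\le4$, then $b(L)\ge b(L')$.
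\end{proposition}

We do not settle Question~\ref{q-CS} for all arborescent links. Without admissibility the weights $0,\pm1$ cause cancellations, and the formula of Theorem~\ref{thm-main} can fail. Note also that Corollary~\ref{cor-alt} requires a single diagram that is both alternating and arborescent.

Our lower bound sends meridians to reflections, an idea that comes from \cite{BZie,Br,BBK}. We use linear representations in place of Coxeter quotients, with the dimension argument of Cornwell \cite{Co}. The count in Section~\ref{sec-lower} is modelled on the formula of Johnson and Leal Duarte \cite{JL} for the maximal nullity of a tree.

Section~\ref{sec-arb} fixes notation and defines $N(\Gamma)$. The upper bound in Theorem~\ref{thm-main} is proved in Section~\ref{sec-upper} and the lower bound in Section~\ref{sec-lower}. Section~\ref{sec-three}, which is independent of these, proves Theorem~\ref{thm-three}. Degree-one maps are treated in Section~\ref{sec-degree}.

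\section{Arborescent links}\label{sec-arb}

Apart from trivial tangles, our tangles have four ends NW, NE, SW, SE, and they may contain closed components. The sum $t+t'$ is formed by placing $t'$ to the east of $t$, and $t^*$ is $t$ after a counterclockwise quarter turn. We write $[1]$ for the crossing whose overstrand joins SW to NE, $[-1]$ for the other crossing, and $[0]$ for two horizontal arcs. The \emph{closure} of a tangle joins NW to NE and SW to SE. An \emph{arborescent diagram} is the closure of a diagram built from crossings by sums and quarter turns.

Let $\Gamma$ be a finite tree with integer weights $a_v$ and a root $o$. Starting from the leaves, let $t_v$ be the sum of $|a_v|$ crossings of the sign of $a_v$ and of the tangles $t_c^*$, where $c$ runs over the children of $v$. An empty sum is $[0]$. We define $L(\Gamma)$ as the closure of $t_o$. This is the usual tangle description of the boundary of a plumbing \cite{BS,Ga}. The link may depend on the order of the summands, and everything below holds for every order.

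We define a \emph{slope} $s_v\in\Q\cup\{\infty\}$ for each vertex, again starting from the leaves. Put $r_v=-1/s_v$, and call $v$ \emph{exceptional} if $r_v\notin\Z$; in particular $v$ is exceptional if $r_v=\infty$. Let $j_v$ be the number of exceptional children of $v$, and set
\[
s_v=\begin{cases} a_v+\sum_c r_c&\text{if } j_v\le1,\\ \infty&\text{if } j_v\ge2,\end{cases}
\]
where $c$ runs over the children of $v$. A vertex with $j_v\ge2$ has $r_v=0$ and is not exceptional. Let $\delta=1$ if the root is exceptional and $\delta=0$ otherwise, and define
\[
N(\Gamma)=1+\delta+\sum_{j_v\ge2}(j_v-1).
\]
For admissible trees, Theorem~\ref{thm-main} will show that this does not depend on the root.

For example, let the root have weight $0$ and three children: a leaf of weight $3$, and two vertices of weight $0$ that each carry two leaves of weight $-3$. The diagram is alternating, and $N(\Gamma)=3$ while $f(\Gamma)+2=4$. A root of weight $1$ with two leaves of weights $2$ and $3$ is not admissible; here $N(\Gamma)=2$ although $L(\Gamma)$ is trivial.

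Admissibility passes to subtrees, and it enters the proof only through the next lemma. We assign the slope $\pm1$ to a summand $[\pm1]$ of $t_v$, and the slope $r_c$ to a summand $t_c^*$.

\begin{lemma}\label{lem-signs}
Let $v$ be a vertex of an admissible rooted tree.
\begin{enumerate}
\item If $s_v\ne\infty$, then $\eps_vs_v\ge0$. If moreover $|a_v|\ge2$, then $\eps_vs_v>1$.
\item Let $c$ be a child of $v$ with $r_c\ne\infty$. Then either $\eps_vr_c\ge0$, or $-1<\eps_vr_c<0$ and $|a_v|\ge2$.
\item If $|s_v|\le1$, then at most one summand of $t_v$ has nonzero slope.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction from the leaves. Statement (2) follows from (1) for $c$, since $\eps_c=\eps_v$ implies $|a_c|,|a_v|\ge2$. If $s_v\ne\infty$, then all $r_c$ are finite and at most one is not an integer. By (2), at most one $\eps_vr_c$ is negative; it exceeds $-1$, and it occurs only if $|a_v|\ge2$. This gives (1).

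If $|s_v|\le1$, then $|a_v|\le1$ by (1). By (2) the nonzero slopes of the summands all have the sign $\eps_v$. If there were two of them, one would be an integer, and we would get $|s_v|>1$.
\end{proof}

\section{Bridge spheres of arborescent links}\label{sec-upper}

Let $(B,t)$ be a tangle. We denote by $0$ the circle on $\partial B$ separating the northern ends from the southern ones, and by $\infty$ the circle separating west from east. Each such circle $\lambda$ cuts $\partial B$ into two twice-punctured disks, the \emph{$\lambda$-disks}. A \emph{box} is a cylinder $D^2\times[0,1]$ with vertical second factor, and its \emph{waist} is $\partial D^2\times\{1/2\}$. For $e\ge0$ we consider three properties of $t$.
\begin{itemize}
\item[$U(e)$:] $t$ is homeomorphic to a tangle in a box with all four ends on the top and at most $e$ maxima.
\item[$I_\lambda(e)$:] $t$ is homeomorphic to a tangle in a box with two ends on the top, two on the bottom and at most $e$ maxima, so that $\lambda$ becomes the waist.
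\item[$O_\lambda(e)$:] there is a link in $S^3$ with at most $e+1$ maxima which meets a box in two vertical arcs, and $t$ is homeomorphic to the part outside the box, so that $\lambda$ becomes the waist.
\end{itemize}

Call a disk $D$ in the boundary of a trivial tangle \emph{primitive} if the tangle is obtained from the product tangle $D\times[0,1]$, with $D=D\times\{0\}$, by successively attaching trivial tangles along unpunctured disks that miss $D$. A once-punctured disk is always primitive, since the arc ending in it can be cut off from the other arcs by a disk. Gluing two trivial tangles along a disk that is primitive in one of them gives a trivial tangle.

A \emph{$\lambda$-splitting} of $t$ is a disk in $B$ with boundary $\lambda$ that cuts $t$ into two trivial tangles.

\begin{lemma}\label{lem-split}
The tangle $t$ has $O_\lambda(e)$ if and only if it has a $\lambda$-splitting with at most $2e$ punctures. It has $I_\lambda(e)$ if and only if it has a $\lambda$-splitting with at most $2e+2$ punctures for which each $\lambda$-disk is primitive in its half.
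\end{lemma}

\begin{proof}
Suppose that $t$ has $O_\lambda(e)$. By an isotopy outside the box, raise all maxima above the box and lower all minima below it. The level sphere through the waist is then a bridge sphere, with at most $2e$ punctures outside the box. Each half of the box is a product collar, so removing it leaves a trivial tangle. Conversely, adding such collars to the halves of a $\lambda$-splitting gives a link in bridge position with a box as required.

If $t$ has $I_\lambda(e)$, move the maxima above the level of the waist and the minima below it. Starting from the bottom disk, each minimum attaches a one-string trivial tangle along an unpunctured disk. So the bottom disk is primitive in the lower half, and likewise for the top. Reading this description backwards gives the converse.
\end{proof}

\begin{lemma}\label{lem-calc}
The following hold, for either order of the summands.
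\begin{enumerate}
\item $I_\lambda(e)$ implies $U(e)$.
\item Let $P$ be $U$, $I_\infty$ or $O_\infty$. If $t$ has $I_\infty(e)$ and $t'$ has $P(e')$, then $t+t'$ has $P(e+e')$.
\item If $t$ has $U(e)$ and $t'$ has $U(e')$, then $t+t'$ has $O_\infty(e+e'+1)$.
\item Let $P$ be $O_0$ or $I_0$. If $t$ has $O_0(e)$ and $t'$ has $P(e')$, then $t+t'$ has $P(e+e')$.
\item $O_0(e)$ implies $I_\infty(e)$, and $O_\infty(e)$ implies $I_0(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inserting braids creates no critical points. In this way, reflecting a piece in a vertical plane if necessary, we can realize any gluing of punctured disks. We can also arrange that, for a tangle in position $U$, the circle $\infty$ separates the left half of the box from the right half.

(1) Bend the two bottom ends upwards. This creates only minima.

(2) If $P$ is $U$ or $I_\infty$, stack the box of $t$ on the relevant two ends of $t'$. If $P$ is $O_\infty$, put $t$ into the relevant half of the box of $t'$ and use the other half as the new box.

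(3) Turn $t'$ upside down, so that it has at most $e'+2$ maxima, and place it above $t$. Join the two $\infty$-disks that are glued in $t+t'$ by a monotone pair of strands. Join the other two by a box containing two vertical arcs. The resulting link has at most $e+e'+2$ maxima, and its part outside the box is $t+t'$.

(4) The $0$-splittings given by Lemma~\ref{lem-split} fit together to a disk in $t+t'$, and their numbers of punctures add. The northern halves $H$ of $t$ and $H'$ of $t'$ are glued along a once-punctured disk $E$, so $H\cup H'$ is trivial. The same holds in the south. This settles the case $P=O_0$.

Let $P=I_0$. Write the northern $0$-disks of $t$ and $t'$ as $F\cup E$ and $E\cup F'$, where $F$, $E$, $F'$ are once-punctured disks sharing an arc $\alpha$. We must show that $F\cup F'$ is primitive in $H\cup H'$. Up to attached trivial tangles, $H'$ is $(E\cup F')\times[0,1]$. The tangle $H\cup(E\times[0,1])$ is trivial, and $F\cup(\alpha\times[0,1])$ is a once-punctured disk in its boundary, hence primitive. So, up to trivial tangles attached away from this disk, $H\cup(E\times[0,1])$ is a ball with one unknotted arc. We may identify this ball with $F\times[0,1]$, with $\alpha\times[0,1]$ as a vertical side. Its union with $F'\times[0,1]$ is $(F\cup F')\times[0,1]$, as required. The southern half is treated in the same way.

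(5) Suppose that $t$ has $O_0(e)$. A crossing has $I_0(0)$, so $t+[1]$ has $I_0(e)$ by (4). Absorbing the crossing into the boundary identifies $t+[1]$ with $t$. Thus $t$ has $I_\gamma(e)$ for a fixed circle $\gamma$ that meets $0$ twice. We have $\gamma=h(\infty)$, where $h$ is a homeomorphism of $B$ that preserves $0$ and performs a half twist in one $0$-disk. The tangle $h(t)$ also has $O_0(e)$, hence $I_\gamma(e)$, and so $t$ has $I_\infty(e)$. A quarter turn gives the other implication.
\end{proof}

\begin{proposition}\label{prop-upper}
If $\Gamma$ is admissible, then $b(L(\Gamma))\le N(\Gamma)$.
\end{proposition}

\begin{proof}
Say that a tangle has \emph{type} $(s,e)$ if it has $U(e)$, and in addition
\[
I_\infty(e)\ \text{ if } s\in\Z,\qquad I_0(e)\ \text{ if } 1/s\in\Z,\qquad O_s(e)\ \text{ if } s\in\{0,\infty\}.
\]
A quarter turn changes type $(s,e)$ into type $(-1/s,e)$. By Lemma~\ref{lem-calc}(1) and (5), $O_\lambda(e)$ alone implies type $(\lambda,e)$. The tangles $[\pm1]$ and $[0]$ have types $(\pm1,0)$ and $(0,0)$.

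Let $e_v$ be the sum of $\max(j_u-1,0)$ over $v$ and its descendants $u$. We show by induction that $t_v$ has type $(s_v,e_v)$. By hypothesis each $t_c^*$ has type $(r_c,e_c)$, so every summand of integral slope has the property $I_\infty$.

Suppose that $j_v\ge2$. Divide the summands into $j_v$ consecutive blocks, each containing one summand of non-integral slope. By Lemma~\ref{lem-calc}(2), each block has $U(e)$, where $e$ is the sum of its $e_c$. Adding the blocks one at a time by Lemma~\ref{lem-calc}(3), we find that $t_v$ has $O_\infty(\sum_ce_c+j_v-1)$. So it has type $(\infty,e_v)$.

Suppose that $j_v\le1$, so that $e_v=\sum_ce_c$. By Lemma~\ref{lem-calc}(2), $t_v$ has $U(e_v)$; it has $I_\infty(e_v)$ if $s_v\in\Z$, and $O_\infty(e_v)$ if $s_v=\infty$. It remains to consider $s_v=0$ and $s_v=1/m$ with $m$ a nonzero integer. By Lemma~\ref{lem-signs}(3), all summands have slope $0$, except possibly one of slope $s_v$. Lemma~\ref{lem-calc}(4) then gives $O_0(e_v)$ in the first case and $I_0(e_v)$ in the second. This completes the induction.

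Closing $t_o$ in position $U(e_o)$ adds two maxima. If the root is not exceptional, then $t_o$ has $I_0(e_o)$, and closing it in this position adds only one. Hence $b(L(\Gamma))\le e_o+1+\delta=N(\Gamma)$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-lower}

A \emph{labelling} of a weighted tree is a function $\theta$ from its vertices to $\R/\Z$. Its \emph{support} $S$ is the forest spanned by the vertices with nonzero label, and $\partial S$ is the set of vertices outside $S$ with a neighbor in $S$. A vertex $v$ is \emph{balanced} if
\[
a_v\theta(v)+\sum_{u\text{ adjacent to }v}\theta(u)=0 .
\]
The labelling is \emph{good} if every unbalanced vertex lies outside $S$ and has at least three neighbors in $S$. We put
\[
\val(\theta)=\#\{\text{components of }S\}-\#\partial S .
\]

\subsection{Representations by reflections}

\begin{proposition}\label{prop-rep}
If a weighted tree $\Gamma$ has a good labelling $\theta$, then $w(L(\Gamma))\ge\val(\theta)+1$.
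\end{proposition}

\begin{proof}
Let $V$ be a real vector space with a symmetric bilinear form, possibly indefinite or degenerate. A \emph{color} is a pair $\pm x$ with $\langle x,x\rangle=1$. It determines the reflection $\sigma_x(y)=y-2\langle x,y\rangle x$. Suppose that the arcs of a diagram of a link $L$ are colored so that, at each crossing, the reflection of the overarc exchanges the colors of the two underarcs. The Wirtinger presentation then gives a representation of the link group on $V$ that sends all meridians to reflections.

If the colors span $V$, then $w(L)\ge\dim V$. Indeed, let $n$ meridians generate the group, let $\sigma_{x_1},\dots,\sigma_{x_n}$ be their images, and let $V'$ be the span of the $x_i$. The group preserves $V'$ and acts trivially on $V/V'$. Hence $2x=x-\sigma_x(x)$ lies in $V'$ for each color $\pm x$ of the diagram, and $V'=V$. It therefore suffices to construct a coloring whose colors span a space of dimension $\val(\theta)+1$.

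In a positive definite plane with an orthonormal basis, write $\bar x$ for the color $\pm(\cos\pi x,\sin\pi x)$, where $x\in\R/\Z$. The reflection of $\bar y$ sends $\bar x$ to $\overline{2y-x}$. We say that the ends of a tangle have \emph{pattern} $(p,q)$ if, for some such plane and basis, the colors at NW, NE, SW, SE are
\[
\overline{x},\qquad \overline{x+p},\qquad \overline{x+q},\qquad \overline{x+p+q}.
\]
Pattern $(0,0)$ just means that the four colors agree. The crossing $[\pm1]$ satisfies the coloring rule if it has pattern $(\pm q,q)$. A quarter turn changes pattern $(p,q)$ into $(q,-p)$.

We color from the root downwards, enlarging $V$ on the way. The ends of $t_v$ will have pattern $(-\theta(u),\theta(v))$, where $u$ is the parent of $v$ and $\theta(u)$ is read as $0$ for the root. At the root this pattern is compatible with the closure. We start with a line $V$ if $\theta(o)=0$, and with a plane otherwise.

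Given the colors at the ends of $t_v$, we must color the strands between its summands so that each crossing $[\pm1]$ has pattern $(\pm\theta(v),\theta(v))$ and each $t_c^*$ has pattern $(\theta(c),\theta(v))$. Let $k$ be the number of children of $v$ in $S$.

\emph{Case 1: $v\in S$.} We work in the plane spanned by the given colors and proceed from west to east, giving each summand its prescribed pattern. The horizontal increments add up to $a_v\theta(v)+\sum_c\theta(c)=-\theta(u)$, so we arrive at the given eastern colors.

\emph{Case 2: $v\notin S$ has at most two neighbors in $S$.} Then $v$ is balanced, so it has none or exactly two. If it has none, we use one color throughout. If it has two, we proceed as in Case 1. When both are children, we first adjoin a unit vector orthogonal to $V$ to obtain a plane.

\emph{Case 3: $v\notin S$ has at least three neighbors in $S$.} The two western ends have a common color $\pm x_0$, and the two eastern ends a common color $\pm x_k$. Either $x_0,x_k$ are linearly independent and $k\ge2$, or we may take $x_0=x_k$ and $k\ge3$. Let $\theta_1,\dots,\theta_k\in(0,1)$ represent the nonzero labels of the children, from west to east. Adjoin new basis vectors $x_1,\dots,x_{k-1}$ to $V$. In both situations the form can be extended so that
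\[
\langle x_i,x_i\rangle=1,\qquad\langle x_{i-1},x_i\rangle=\cos\pi\theta_i\qquad(1\le i\le k).
\]
Each pair $x_{i-1},x_i$ spans a positive definite plane. Going from west to east, we change the color of both strands from $\pm x_{i-1}$ to $\pm x_i$ at the $i$-th child in $S$, and keep it at all other summands. This gives the prescribed patterns.

The colors span $V$ at every stage. Each $v\in\partial S$ raises the dimension by $k-1$, and the other vertices leave it unchanged. The children in $S$ of vertices of $\partial S$ correspond bijectively to the components of $S$ that do not contain the root. Hence the final dimension is $\val(\theta)+1$.
\end{proof}

\subsection{Construction of a good labelling}

We first note:
\begin{equation}\label{eq-one}
\text{a nonzero labelling that balances every vertex has }\val\ge1 .
\end{equation}
Indeed, suppose that $S$ has $k$ components and $\#\partial S=l$. Each vertex of $\partial S$ is adjacent to at least two components. The incidences form a forest with $k+l$ vertices and at least $2l$ edges, so $k-l\ge1$.

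Let $Q$ be the set of vertices with $j_v\ge2$. For $c\notin Q$, let $\Gamma_c$ be the subtree of vertices that can be reached by descending from $c$ without meeting $Q$, including $c$. Write $s_c=p_c/q_c$ with $p_c,q_c$ coprime. Then $c$ is exceptional exactly when $|p_c|\ne1$.

\begin{lemma}\label{lem-solve}
Let $c\notin Q$ and $\varphi\in\R/\Z$. Give the parent of $c$ (an auxiliary vertex, if $c$ is the root) the label $-p_c\varphi$, and the other neighbors of $\Gamma_c$ the label $0$. Then $\Gamma_c$ can be labelled so that all its vertices are balanced and $c$ has the label $q_c\varphi$. In particular:
\begin{enumerate}
\item if $c$ is not exceptional, the parent may be given any label $x$, and $c$ then receives $r_cx$;
\item if $c$ is exceptional, there is a labelling $\eta_c$ of the tree $\Gamma_c$ that balances all its vertices and has $\eta_c(c)\ne0$.
\end{enumerate}
\end{lemma}

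\begin{proof}
Statement (1) follows from the main assertion, as $p_c=\pm1$. For (2), choose $\varphi\ne0$ with $p_c\varphi=0$; then $q_c\varphi\neq0$.

We prove the main assertion by induction. Let $n$ be the sum of $a_c$ and the integers $r_d$ over the non-exceptional children $d$ of $c$. If $c$ has the label $x$, then by (1) the vertex $c$ and these children contribute $nx$ to the balance at $c$; children in $Q$ have $r_d=0$ and label $0$. If no child is exceptional, then $(p_c,q_c)=(n,1)$ up to sign, and we take $x=\varphi$. If $d$ is the exceptional child, then $(p_c,q_c)=(np_d-q_d,\,p_d)$ up to sign. We take $x=p_d\varphi$ and label $\Gamma_d$ using the parameter $-\varphi$. In both cases $c$ is balanced.
\end{proof}

\begin{proposition}\label{prop-label}
An admissible rooted tree $\Gamma$ has a good labelling $\theta$ with $\val(\theta)\ge N(\Gamma)-1$.
\end{proposition}

\begin{proof}
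We use induction on the number of vertices. For $R\subset Q$, call $\theta$ \emph{$R$-good} if it vanishes on $R$ and satisfies the condition for goodness at all vertices outside $R$. Define $\val_R$ like $\val$, with $\partial S\setminus R$ in place of $\partial S$.

We will repeatedly use the following \emph{extension step}. Let $\theta$ be $R$-good. Let $C$ be a subtree disjoint from $S\cup\partial S\cup R$, all of whose outside neighbors lie in $\partial S\cup R$. Let $\eta$ be a good labelling of the tree $C$. Then $\theta+\eta$ is $R$-good and
\[
\val_R(\theta+\eta)=\val_R(\theta)+\val(\eta).
\]
To see this, note that the two supports are not adjacent, and that only the outside neighbors of $C$ in $\partial S\setminus R$ need checking. Such a vertex already has at least two neighbors in $S$. So either the labels around it are unchanged, or it now has at least three neighbors in the support.

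Start with $R=Q$. Take $\theta=\eta_o$, extended by zero, if the root is exceptional, and $\theta=0$ otherwise. Then $\val_R(\theta)\ge\delta$ by \eqref{eq-one}. We now remove the vertices of $R$ one at a time, always choosing one nearest to the root. The labelling will remain $R$-good and zero on all descendants of vertices of $R$. It suffices to show that $\val_R$ can be raised by at least $j_v-1$ when $v$ is removed.

\emph{Case 1: $j_v\ge3$ or $v\in\partial S$.} Add $\eta_c$ for every exceptional child $c$ of $v$. By the extension step and \eqref{eq-one}, this raises $\val_R$ by at least $j_v$. Now $v$ has at least three neighbors in the support, and removing it from $R$ costs $1$.

\emph{Case 2: $j_v=2$ and $v\notin\partial S$.} If $v$ has a parent $u\notin\partial S$, let $Z$ be the component of $\Gamma\setminus(S\cup\partial S\cup R)$ containing $u$, rooted at $u$. Otherwise let $Z$ be empty. By the choice of $v$, the tree $Z$ contains no descendant of a vertex of $R$.

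Suppose that $Z$ is nonempty and $N(Z)\ge2$. By induction $Z$ has a good labelling $\eta$ with $\val(\eta)\ge1$, which we add to $\theta$. If $\eta(u)=0$, then $v$ can be removed from $R$ at no cost. If $\eta(u)\ne0$, we are in Case 1.

We may therefore assume that $Z$ is empty or $N(Z)=1$. In the latter situation, computing in $Z$, no vertex has two exceptional children and $u$ is not exceptional. So Lemma~\ref{lem-solve}(1) applies to all of $Z$, with $v$ as the parent of $u$. The integer $r_u$ satisfies $\eps_vr_u\ge0$, by Lemma~\ref{lem-signs}(2) for the tree $Z\cup\{v\}$ rooted at $v$.

Remove $v$ from $R$, at no cost. Let $C$ be the union of $Z$, $v$ and the trees $\Gamma_c$ for the children $c\notin Q$ of $v$. The extension step applies to $C$. By \eqref{eq-one} it remains to find a nonzero labelling of $C$ that balances every vertex.

Let $p_1/q_1$ and $p_2/q_2$ be the slopes of the two exceptional children, and $r_i=-q_i/p_i$. Let $n$ be the sum of $a_v$, the integers $r_c$ of the other children, and $r_u$ if $Z$ is nonempty. By Lemma~\ref{lem-solve}, any solution $(\varphi_1,\varphi_2)\in(\R/\Z)^2$ of
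\[
p_1\varphi_1-p_2\varphi_2=0,\qquad (q_1-np_1)\varphi_1+q_2\varphi_2=0
\]
gives a labelling that balances every vertex of $C$, with label $-p_1\varphi_1$ at $v$. A nonzero solution gives a nonzero labelling, because $p_i$ and $q_i$ are coprime. Such a solution exists unless the determinant
\[
\Delta=p_1q_2+p_2q_1-np_1p_2
\]
is $\pm1$. If $p_1=0$, then $|\Delta|=|p_2|\ne1$, and symmetrically if $p_2=0$. Otherwise $|\Delta|=|p_1p_2|\cdot|n+r_1+r_2|$. By Lemma~\ref{lem-signs}(2) we have $\eps_vn\ge|a_v|$, and for each $i$ either $\eps_vr_i\ge1/|p_i|$, or $\eps_vr_i\ge1/|p_i|-1$ and $|a_v|\ge2$. Hence
\[
\eps_v(n+r_1+r_2)\ge\frac1{|p_1|}+\frac1{|p_2|},
\]
and $|\Delta|\ge|p_1|+|p_2|>1$.
\end{proof}

Propositions~\ref{prop-upper}, \ref{prop-rep} and \ref{prop-label} give $N(\Gamma)\le w(L(\Gamma))\le b(L(\Gamma))\le N(\Gamma)$, which proves Theorem~\ref{thm-main}.

\begin{proof}[Proof of Corollary \ref{cor-alt}]
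In a checkerboard coloring of an arborescent diagram, the northern quadrants of all crossings have the same color. So in an alternating one, all crossings are of the same kind as drawn in the plane. A quarter turn exchanges $[1]$ and $[-1]$. The diagram therefore comes from a tree with $\eps_va_v\ge0$, where the signs $\eps_v$ alternate with the distance from the root. Such a tree is admissible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-twist}]
The tree is admissible, with $\eps_v$ the sign of $a_v$. By Lemma~\ref{lem-signs}(1) no slope is $0$, and every vertex with $j_v\le1$ has $1<|s_v|<\infty$. So the exceptional vertices are exactly those outside $Q$, and $\Gamma$ has $\#Q+\delta+\sum_vj_v$ vertices. For each $v$, keep the edges to $\min(j_v,2)$ of its exceptional children, and delete all other edges. What remains is a union of paths, and their number is
\[
\#Q+\delta+\sum_v\bigl(j_v-\min(j_v,2)\bigr)=N(\Gamma)-1 .
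\]
Hence $f(\Gamma)+2\le N(\Gamma)=b(L(\Gamma))$. The reverse inequality is the bound of \cite{BBKM} quoted in the introduction.
\end{proof}

\section{Proof of Theorem \ref{thm-three}}\label{sec-three}

Let $L$ be non-hyperbolic with $w(L)=3$. Let $E(L)$ be its exterior, and let $m_1,m_2,m_3$ be meridians generating $G=\pi_1(E(L))$. We must show that $b(L)\le3$.

If $L$ is split or composite, it is a connected sum of two links other than the unknot. We argue as in \cite[Corollary 1.7]{BJW}. The group of the $2$-fold branched cover is a nontrivial free product generated by $m_1m_2$ and $m_1m_3$, so both factors are cyclic. By the orbifold theorem both summands have bridge number $2$, and $b(L)\le3$. If $L$ is prime and $E(L)$ is Seifert fibered, then \cite[Theorem 1.2]{BJW} applies.

From now on $L$ is prime and non-split, and $E(L)$ has a nontrivial JSJ decomposition. We consider the action of $G$ on its Bass--Serre tree. Since $L$ is prime, no meridian is the fiber of a Seifert piece. Hence no nontrivial power of a meridian fixes an edge, and the centralizer of a meridian is its peripheral subgroup.

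As $G$ is not free, \cite[Lemma 4.1]{BJW} allows us to choose the three generating meridians so that $m_1,m_2$ are meridians in the group of one piece $X$. Thus $A=\langle m_1,m_2\rangle$ fixes the corresponding vertex $x$. The meridian $m_3$ fixes a vertex $y\ne x$, corresponding to a piece $Y$.

We will use the relative core theorem \cite{Mc}: a $3$-manifold with finitely generated fundamental group has a compact core meeting the boundary in any prescribed compact surface.

\begin{lemma}\label{lem-pants}
Let $e$ be an edge at $x$, let $T$ be the corresponding torus, and let $V\subset S^3$ be the side of $T$ containing $X$. Suppose that $A\cap G_e\ne1$. Then $V$ is a solid torus, and $A\cap G_e$ is generated by a power $z$ of its meridian $\mu$. Moreover $z=m'm''$ for two non-commuting meridians $m',m''\in A$.
\end{lemma}

\begin{proof}
The cover of $X$ with group $A$ has a boundary component $\hat T$ with group $A\cap G_e$. Let $z$ be an essential simple closed curve on $\hat T$. The meridians $m_1,m_2$ lift to disjoint simple closed curves on other boundary components. Take a compact core whose boundary contains these three curves, and all of $\hat T$ if $\hat T$ is a torus.

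Attaching $2$-handles along the lifts of $m_1,m_2$ makes the core simply connected, so its boundary becomes a union of spheres. Thus $\hat T$ is an annulus, and $z$ generates $A\cap G_e$. The spheres contain four disks coming from the $2$-handles, so $z$ bounds a disk containing at most two of them. It contains exactly two, since $z$ is neither trivial nor a meridian. Hence $z=m'm''$.

If $m'$ and $m''$ commuted, then $m''=m'^{\pm1}$ and $z$ would be a power of a meridian, which is impossible. Finally $z$ is null-homotopic in $V$, so $V$ is a solid torus and $z$ is a power of $\mu$.
\end{proof}

\begin{lemma}\label{lem-adj}
The vertices $x$ and $y$ are joined by an edge $e$, and $E(L)=X\cup_TY$. The group $Z=A\cap G_e$ is nontrivial, and $\langle Z,m_3\rangle\cap G_e\ne Z$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_r$ be the path from $x$ to $y$. Let $Z_i$ be the subgroup of $A$ fixing $e_1,\dots,e_i$, and put $B=\langle Z_r,m_3\rangle$. Assign the groups $A,Z_1,\dots,Z_{r-1},B$ to the vertices of the path and $Z_1,\dots,Z_r$ to its edges.

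Suppose that $B\cap G_{e_r}=Z_r$. Then each of these vertex groups meets the stabilizer of an incident edge exactly in the group of that edge. By the normal form theorem, $G$ is the fundamental group of this segment of groups and $G_{e_1}=Z_1$. This is impossible, since $Z_1$ is cyclic by Lemma~\ref{lem-pants}. So $B\cap G_{e_r}\ne Z_r$, and in particular $Z_r\ne1$.

The translates of the path form a $G$-invariant subtree, so the path maps onto the JSJ graph. It remains to show that $r=1$. Fibers of adjacent Seifert pieces do not match, so $r\le2$. Suppose that $r=2$. Then the middle piece $M$ is Seifert fibered with fiber $\mu$. As $\mu$ bounds a disk in $V$, an exceptional fiber of $M$ would give a punctured lens space in $S^3$. Hence $M$ is a product with at least three boundary tori, and one of them lies in $\partial E(L)$. The meridian of this torus is not in the span of $m_1,m_2,m_3$ in $H_1(E(L))$, a contradiction.
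\end{proof}

\begin{lemma}\label{lem-disk}
We have $Z=\langle\mu\rangle$, and $V$ has a meridian disk meeting $L$ twice.
\end{lemma}

\begin{proof}
Write $z=\mu^k=m'm''$ as in Lemma~\ref{lem-pants}. Suppose that $X$ is hyperbolic. A $2$-generator subgroup of $\pi_1(X)$ is free, abelian or of finite index \cite[Theorem VI.4.1]{JS}. As $A\cap G_e$ is cyclic, $\langle m',m''\rangle$ is free. So the relation $z=m'm''$ defines a $\pi_1$-injective map of a pair of pants into $X$. By Agol's theorem \cite{Ag}, such a map is homotopic to an embedding or to an immersion with a single clasp. A clasp requires boundary curves of different slopes on one torus, which we do not have. So the pair of pants is embedded, and both assertions follow.

Suppose that $X$ is Seifert fibered. Since $z$ does not commute with $m'$, the curve $\mu$ is not a fiber. The fibration extends over $V$, so $L\cap V$ is a closed braid, with $d\ge2$ strands. The kernel of $\pi_1(X)\to\pi_1(V)$ is free on the meridians $x_1,\dots,x_d$ of the strands. Abelianizing $z=m'm''$ in this kernel gives $k(x_1+\dots+x_d)=\pm x_i\pm x_j$. Hence $d=2$ and $k=\pm1$.
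\end{proof}

For homological reasons, $L$ has exactly one component outside $V$. Let $J$ be the union of this component and the core of $V$. Then $Y$ is the exterior of $J$, and $\mu,m_3$ are meridians of $J$.

\begin{lemma}\label{lem-J}
The link $J$ is a $2$-bridge link.
\end{lemma}

\begin{proof}
Let $\hat Y$ be the cover of $Y$ with group $\langle\mu,m_3\rangle$. By Lemmas~\ref{lem-adj} and \ref{lem-disk}, this group meets $G_e$ in a subgroup of rank two. So $\mu$ lifts to a torus $\hat T\subset\partial\hat Y$. Take an irreducible compact core whose boundary contains $\hat T$ and the lift of $m_3$. Attaching $2$-handles along the two lifts makes it simply connected. Its boundary therefore consists of $\hat T$ and one further torus, which contains the lift of $m_3$. This torus is incompressible, as the core is not a solid torus. Its group centralizes $m_3$ and is therefore peripheral.

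It follows that the lift of $m_3$ lies on a torus of $\partial\hat Y$. Choosing the core to contain this torus as well, we see that $\hat Y$ is compact with just these two boundary components. On each of them the meridian lifts, so $\hat Y\to Y$ extends to an unbranched cover of $S^3$. It has degree one. Thus $\mu$ and $m_3$ generate $\pi_1(Y)$, and $b(J)=2$ by \cite{BZim}.
\end{proof}

\begin{lemma}\label{lem-pattern}
Two meridian disks cut $(V,L\cap V)$ into two trivial tangles of two arcs each.
\end{lemma}

\begin{proof}
The amalgam $G=\pi_1(X)*_{G_e}\pi_1(Y)$ is generated by $A$ and $\pi_1(Y)$, so $\pi_1(X)=\langle A,G_e\rangle$. As $\mu\in A$, killing any longitude of $V$ in $\pi_1(X)$ gives a group generated by $m_1$ and $m_2$.

Let $t$ be the tangle obtained by cutting $V$ along the disk of Lemma~\ref{lem-disk}, with $\mu$ as its circle $\infty$. The groups just obtained are those of the closures of $t+[2n]$, $n\in\Z$, where $[2n]$ denotes $n$ horizontal full twists. By \cite{BZim}, all these links have bridge number at most $2$. So the $2$-fold branched cover $W$ of $t$ has a Dehn filling with cyclic fundamental group along each of the corresponding slopes.

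The tangle $t$ has no split component, since $L$ is non-split. It has no local connected summand either: the other side of the decomposing sphere would be trivial, yet would contain the essential torus $T$. By the equivariant sphere theorem, $W$ is irreducible.

An irreducible manifold bounded by a torus which is not Seifert fibered has at most three cyclic fillings \cite{CGLS}. Hence $W$ is Seifert fibered. Having infinitely many cyclic fillings, it is a solid torus or is fibered over a disk with two exceptional fibers. If $W$ is a solid torus, then $t$ is trivial, and we take two parallel copies of our disk.

In the other case, each cyclic filling slope has distance at most $1$ from the fiber. The only slope that is this close to all our filling slopes is the lift of $\mu$, so this lift is the fiber. We may assume that the covering involution preserves the fibration \cite{MS}. It acts by $-1$ on $H_1(\partial W)$, so it induces a reflection of the base. It does not exchange the exceptional fibers, since the quotient is simply connected. An invariant vertical annulus therefore cuts $W$ into two invariant solid tori. Its quotient is a second twice-punctured meridian disk of $V$, and it cuts $t$ into two trivial tangles.
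\end{proof}

Take a $2$-bridge sphere of $J$ that meets $V$ in two meridian disks. After an isotopy these are the disks of Lemma~\ref{lem-pattern}. On each side of the sphere, a disk separates the half of $V$ from the other arc of $J$. This half of $V$ is a neighborhood of an unknotted arc, so the ball containing it differs from it by a collar that misses $L$. Each side is therefore a trivial tangle of three arcs. Hence $b(L)\le3$, and Theorem~\ref{thm-three} is proved.

\section{Degree-one maps}\label{sec-degree}

\begin{proof}[Proof of Proposition \ref{prop-degree}]
In both cases $w(L')=b(L')$. In the first case this is Theorem~\ref{thm-main}. In the second, $w(L')<b(L')$ would give $w(L')\le3$, contradicting \cite{BZim} or Theorem~\ref{thm-three}. The degree-one map induces an epimorphism of link groups that sends meridians to meridians. Hence $b(L)\ge w(L)\ge w(L')=b(L')$.
\end{proof}

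\end{document}
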